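\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\Av}{\mathbb E}

\title[Extension theorems for paraboloids]{Dimension reduction and improved extension theorems for paraboloids over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $L^2\to L^r$ extension estimates for the paraboloid in $\F_q^d$. When $d=4\ell+3\ge7$ and $q\equiv3\pmod4$ is prime, we prove the estimate for $r>2+4/(d+\frac1{14})$, passing the exponent $2+4/d$ of Koh, Pham and Vinh. For $d=3$ and $q\equiv3\pmod 4$ we obtain $r>156/47$ over prime fields and $r\ge10/3$ in general. We also prove the sharp $L^2\to L^3$ estimate in $\F_q^4$ for every odd $q$, which completes the $L^2$ conjecture in even dimensions, and we reduce what remains of that conjecture to dimension three.
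\end{abstract}

\maketitle

\section{Introduction}

Stein's restriction problem asks how integrable the Fourier transform of a density on a curved hypersurface of $\mathbb R^d$ must be. Mockenhaupt and Tao \cite{MT04} carried the question over to finite fields, where the answer depends on the arithmetic of the field as well as on the dimension.

Let $q$ be an odd prime power and $\chi$ a nontrivial additive character of $\F_q$. We give $\F_q^d$ the counting measure, and we give the paraboloid
$$P=\{\xi\in\F_q^d:\xi_d=\xi_1^2+\cdots+\xi_{d-1}^2\}$$
the uniform probability measure $d\sigma$. For $f:P\to\mathbb C$ put
$$(fd\sigma)^\vee(m)=\frac1{|P|}\sum_{\xi\in P}f(\xi)\chi(m\cdot\xi),$$
and let $R_d^*(2\to r)$ be the best constant in
$$\|(fd\sigma)^\vee\|_{L^r(\F_q^d)}\le R_d^*(2\to r)\,\|f\|_{L^2(P,d\sigma)}.$$
This constant is nonincreasing in $r$. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $q$, and $X\lessapprox Y$ if $X\le C_\varepsilon q^\varepsilon Y$ for every $\varepsilon>0$. The letter $p$ always denotes a prime.

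The Stein--Tomas argument gives $R_d^*(2\to\frac{2d+2}{d-1})\lesssim1$ \cite{MT04}. This is optimal except in two situations, where the subspaces contained in $P$ suggest the following exponents (see \cite{Ko16}). Neither of them could be lowered.

\begin{conjecture}\label{conj}
\begin{enumerate}
\item If $d$ is even, then $R_d^*(2\to2+\frac4d)\lesssim1$.
\item If $d\equiv3\pmod4$ and $q\equiv3\pmod4$, then $R_d^*(2\to2+\frac4{d+1})\lesssim1$.
\end{enumerate}
\end{conjecture}

\subsection{Statement of main results}
Part (1) was proved for $d=2$ in \cite{MT04}. For even $d\ge6$, Koh \cite{Ko16} obtained $r>\frac{6d+8}{3d-2}$. Iosevich, Koh and Lewko \cite{IKL} then settled even $d\ge8$, and $d=6$ up to the endpoint, which was supplied by Lewko \cite{Le26a}. For $d=4$, Rudnev and Shkredov \cite{RS} treated prime fields, while for general $q$ the known range was $r\ge28/9$ \cite{IKL}. Our first result removes this last exception.

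\begin{theorem}\label{main1}
For every odd $q$ we have $R_4^*(2\to3)\lesssim1$. Thus part (1) of Conjecture \ref{conj} holds in full.
\end{theorem}

In the setting of part (2) with $d\ge7$, Koh \cite{Ko16} obtained $r>\frac{6d+10}{3d-1}$. Koh, Pham and Vinh \cite{KPV} improved this to $r\ge2+\frac4d$, which to our knowledge is the best previous result, also over prime fields. The principal result of this paper goes below that exponent.

\begin{theorem}\label{main2}
Let $d=4\ell+3$ with $\ell\ge1$, and let $q\equiv3\pmod4$ be prime. Then $R_d^*(2\to r)\lesssim1$ for every
$$r>2+\frac4{d+\frac1{14}}=\frac{28d+58}{14d+1}.$$
\end{theorem}

For $d=3$, Lewko \cite{Le26b} recently reached $r>10/3$ over prime fields by proving a sharp Szemer\'edi--Trotter theorem; see also the independent work of Miao and Xie \cite{MX}. For general $q$ the known range was $r>32/9$, also due to Lewko (see \cite{Le26a}). We improve both.

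\begin{theorem}\label{main3}
Let $q\equiv3\pmod4$. Then $R_3^*(2\to\frac{10}3)\lesssim1$. If $q$ is prime, then $R_3^*(2\to r)\lesssim1$ for every $r>\frac{156}{47}=3.319\ldots$.
\end{theorem}

We do not prove part (2) of Conjecture \ref{conj}. However, the case $c=1$ of the next theorem shows that it would follow in all dimensions from the case $d=3$.

\begin{theorem}\label{main4}
Let $0\le c\le1$. Suppose that $R_3^*(2\to2+\frac4{3+c})\lesssim1$ along some family of $q\equiv3\pmod4$. Then $R_d^*(2\to2+\frac4{d+c})\lesssim1$ along the same family for every $d\equiv3\pmod4$.
\end{theorem}

Section \ref{sec2} contains the dimension reduction. Section \ref{sec3} gathers the lemmas needed in dimension three. The theorems are proved in Section \ref{sec4}, which ends with a table of old and new exponents.

\section{Reduction of the conjecture to low dimensions}\label{sec2}

From now on all norms use counting measure. Let $V$ be an $n$-dimensional space over $\F_q$ with a nondegenerate symmetric bilinear form $x\cdot y$. Write $Q(x)=x\cdot x$ and $\tilde x=(x,Q(x))$. For $f:V\to\mathbb C$ define
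$$Ef(x,t)=U_tf(x)=q^{-n/2}\sum_{\xi\in V}f(\xi)\chi(x\cdot\xi+tQ(\xi)).$$
Each $U_t$ is unitary. If $V=\F_q^{d-1}$ with the usual dot product, then $R_d^*(2\to r)=\|E\|_{2\to r}$. For $G\subset V\times\F_q$ put $G_t=\{x:(x,t)\in G\}$ and
$$\lambda(G)=\lambda_V(G)=\max_{\|f\|_2=1}\sum_G|Ef|^2.$$
Unitarity gives $\lambda(G)\le q$.

\begin{lemma}\label{sum}
Let $\kappa>1$ and $1/\kappa<\theta\le1$. If $\lambda(G)\lesssim1+q(|G|/q^\kappa)^\theta$ for all $G$, then $\|E\|_{2\to r}\lesssim1$ for $r=2+\frac2{\kappa-1}$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$. The $j$-th largest value of $|Ef|^2$ is $\lesssim j^{-1}+q^{1-\kappa\theta}j^{\theta-1}$, and it is at most $q/j$. Use the first bound for $j\le q^\kappa$ and the second for $j>q^\kappa$. Since $(1-\theta)r/2<1<r/2$, we get $\|Ef\|_r^r\lesssim1+q^\kappa q^{(1-\kappa)r/2}=2$.
\end{proof}

The next lemma says that adding a hyperbolic plane to $V$ has the effect of dividing $|G|$ by $q$. We prove it by averaging over totally isotropic subspaces. Such an averaging was used for the distance problem by Pham, Shen and Xue \cite{PSX}.

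\begin{lemma}\label{transfer}
Let $V$ be the orthogonal sum of $V_0\ne\{0\}$ and $k\ge1$ hyperbolic planes. Suppose that $\lambda_{V_0}(G)\le A+B|G|^\theta$ for all $G\subset V_0\times\F_q$, where $A,B\ge0$ and $0<\theta\le1$. Then, for all $G\subset V\times\F_q$,
$$\lambda_V(G)\lesssim A+B\big(\lambda_V(G)+q^{-k}|G|\big)^\theta.$$
\end{lemma}

\begin{proof}
Let $f$ be a unit vector attaining $\lambda=\lambda_V(G)$, and let $\Omega$ be any totally isotropic subspace of dimension $k$. By Witt's theorem, $V=(\Omega\oplus\Omega')\perp V_0'$, where $\Omega'$ is totally isotropic and dual to $\Omega$, and $V_0'$ is isometric to $V_0$. For $b,c\in\Omega'$ define a function on $V_0'$ by
$$f_{b,c}(\eta)=q^{-k/2}\sum_{a\in\Omega}f(a+b+\eta)\chi(a\cdot c).$$
Then $\sum_{b,c}\|f_{b,c}\|_2^2=1$. Write $x=x_1+x_2+y$ with $x_1\in\Omega$, $x_2\in\Omega'$, $y\in V_0'$. As $Q(a+b+\eta)=2a\cdot b+Q(\eta)$, we have
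$$Ef(x,t)=q^{-k/2}\sum_{b}\chi(x_1\cdot b)\,Ef_{b,x_2+2tb}(y,t).$$
Hence, by Plancherel's theorem,
\begin{equation}\label{fibre}
\sum_{x_1\in\Omega}|Ef(x_1+x_2+y,t)|^2=\sum_b|Ef_{b,x_2+2tb}(y,t)|^2.
\end{equation}
Let $G_{b,c}$ be the set of $(y,t)$ such that $(x_1+c-2tb+y,t)\in G$ for some $x_1\in\Omega$. By \eqref{fibre}, the hypothesis and Jensen's inequality,
$$\lambda\le\sum_{b,c}\sum_{G_{b,c}}|Ef_{b,c}|^2\le A+BS_\Omega^\theta,\qquad S_\Omega:=\sum_{b,c}\|f_{b,c}\|_2^2\,|G_{b,c}|.$$
Summing \eqref{fibre} over $y$ gives
\begin{equation}\label{SO}
S_\Omega\le\sum_{(x,t)\in G}\sum_b\|f_{b,x_2+2tb}\|_2^2=\sum_{(x,t)\in G}\sum_{v\in\Omega^\perp}|Ef(x+v,t)|^2.
\end{equation}

Now choose $\Omega$ uniformly at random. The orbit of $v\ne0$ under the orthogonal group is $O=\{v'\ne0:Q(v')=Q(v)\}$, and $|O|\gtrsim q^{n-1}$ because $n\ge3$. Since $\Omega^\perp=\Omega\oplus V_0'$, we have $|O\cap\Omega^\perp|\le q^k\cdot2q^{n-2k-1}$. So $v\in\Omega^\perp$ with probability $\lesssim q^{-k}$. The terms with $v=0$ in \eqref{SO} add up to $\lambda$, and $\sum_v|Ef(x+v,t)|^2=1$. Therefore $S_\Omega\lesssim\lambda+q^{-k}|G|$ for some $\Omega$.
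\end{proof}

Quadratic forms over $\F_q$ are classified by dimension and discriminant. For $V=\F_q^{d-1}$ we may therefore take
\begin{equation}\label{witt}
\dim V_0=1,\ k=\tfrac{d-2}2\quad(d\text{ even}),\qquad V_0=\F_q^2,\ k=\tfrac{d-3}2\quad(d\equiv3\bmod4).
\end{equation}

\section{Preliminary lemmas}\label{sec3}

In this section $q\equiv3\pmod4$ and $V=\F_q^2$, so that $Q(x)\ne0$ for $x\ne0$. For $\phi:V\to\mathbb C$ and $\gamma=(v,s)\in V\times\F_q$ write
$$\phi^\sharp(\gamma)=\sum_x\phi(x)\chi(\gamma\cdot\tilde x)=q\,E\phi(\gamma).$$
Sets are identified with their indicator functions. For $A\subset V$, let $\Lambda_j(A)$ count the solutions in $A$ of $\tilde x_1+\dots+\tilde x_j=\tilde y_1+\dots+\tilde y_j$. Thus $\|A^\sharp\|_{2j}^{2j}=q^3\Lambda_j(A)$. The symbol $\Av_t$ denotes the average over $t\in\F_q$.

\subsection{Estimates over general fields}
The first lemma records the Stein--Tomas bound and the slicing argument of \cite{MT04} in the forms we need.

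\begin{lemma}\label{standard}
\begin{enumerate}
\item If $K\ge q^2\|\phi\|_2^2$, then $\|\phi^\sharp\|_2^2\le qK$, and the sum of $|\phi^\sharp|^2$ over $\Gamma=\{|\phi^\sharp|^2>2K/q\}$ is at most $2K$.
\item If $\|f\|_2=1$, then $\big(\sum_G|Ef|\big)^2\le|G|+|G|^{3/4}\sum_t(\Lambda_2(G_t)/q)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ne t$, the evaluation of the Gauss sum shows that $U_sU_t^*$ has kernel $-q^{-1}\chi\big(\frac{Q(x-y)}{4(t-s)}\big)$. Hence $\lambda(\Gamma)\le1+|\Gamma|/q$. The sum $S$ in (1) thus satisfies $S\le K+K|\Gamma|/q\le K+S/2$. The other assertion in (1) is Plancherel's theorem.

For (2), the left side is at most $\|E^*g\|_2^2$ for some $|g|\le1_G$. Put $g_t=g(\cdot,t)$. Expanding $Q(x-y)$ in the kernel gives
$$\sum_{s\ne t}\|U_sU_t^*g_t\|_4^4\le q^{-4}\|g_t^\sharp\|_4^4\le q^{-1}\Lambda_2(G_t).$$
Now apply H\"older's inequality to $\|E^*g\|_2^2=\|g\|_2^2+\sum_t\sum_{s\ne t}\langle U_sU_t^*g_t,g_s\rangle$.
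\end{proof}

For $h:\F_q^3\to\mathbb C$ let $H_hf(\eta)=\sum_\xi h(\tilde\xi-\tilde\eta)f(\xi)$. The identity below is the analogue for paraboloids of one used for spheres by Pham and Xue \cite[Section 3]{PX}.

\begin{lemma}\label{identity}
For $\zeta=(\omega,s)\in V\times\F_q$ put $c_\zeta=(Q(\omega)-s)/2$ and $\alpha_\zeta(a)=f(\omega+a)\overline{h(\zeta-\widetilde{\omega+a})}$. Then
$$\|H_hf\|_2^2=\sum_\zeta\ \sum_{a\cdot b=c_\zeta}\alpha_\zeta(a)\overline{\alpha_\zeta(b)}.$$
If $h(0)=0$, the terms with $c_\zeta=0$ contribute at most $\|f\|_2^2\|h\|_2^2$ in absolute value.
\end{lemma}

\begin{proof}
Expand the left side as a sum over $\eta,\xi,\xi'$, and put $\zeta=\tilde\xi+\tilde\xi'-\tilde\eta$. The summand becomes $\alpha_\zeta(\xi-\omega)\overline{\alpha_\zeta(\xi'-\omega)}$. The condition $\tilde\xi+\tilde\xi'-\zeta\in P$ reads $(\xi-\omega)\cdot(\xi'-\omega)=c_\zeta$. This proves the identity.

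If $c_\zeta=0$, then $\zeta=\tilde\omega$ and $\alpha_\zeta(0)=0$. For a line $L$ through $0$ put $m(\omega,L)=\sum_{a\in L}|\alpha_{\tilde\omega}(a)|$. The terms in question contribute at most $\sum_{\omega,L}m(\omega,L)m(\omega,L^\perp)\le\sum_{\omega,L}m(\omega,L)^2$. Moreover
$$m(\omega,L)^2\le\sum_{\xi\in\omega+L}|f(\xi)|^2\sum_{a\in L\setminus\{0\}}|h(-a,-2\omega\cdot a-Q(a))|^2.$$
As $\omega$ runs over a coset of $L$, the product $\omega\cdot a$ takes each value once, because $Q(a)\ne0$. Summing over $\omega$ and then over $L$ gives the bound.
\end{proof}

\begin{lemma}\label{weighted}
If $w\ge0$ on $\F_q^3$ and $\|f\|_2=1$, then $\sum w|Ef|^2\lesssim\|w\|_\infty+q^{-1/4}\|w\|_2$. In particular,
\begin{equation}\label{basic}
\lambda(G)\lesssim1+q^{-1/4}|G|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $c\ne0$ the matrix $1_{a\cdot b=c}-q^{-1}$ has norm at most $q^{1/2}$, as is well known. Indeed, it sends $\alpha$ to the unitary Fourier transform of $b\mapsto\sum_{s\ne0}\chi(-sc)\alpha(b/s)$, and this sum of dilations is a normal operator whose eigenvalues are Gauss sums.

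Let $S=\sum w|Ef|^2$. Write $w=w_0+\mu$, where $\mu\le q^{-3/2}\|w\|_2$ is the mean of $w$. Then $E^*w_0E=H_h$ with $h(\zeta)=q^{-2}\sum_zw_0(z)\chi(z\cdot\zeta)$. We have $h(0)=0$ and, by Plancherel's theorem,
$$\sum_\zeta\|\alpha_\zeta\|_2^2=\|h\|_2^2\le q^{-1}\|w\|_2^2,\qquad q^{-1}\sum_\zeta\Big|\sum_a\alpha_\zeta(a)\Big|^2=\sum w_0^2|Ef|^2\le\|w\|_\infty S+q\mu^2.$$
Lemma \ref{identity} now gives
$$(S-q\mu)^2\le\|H_hf\|_2^2\le\|w\|_\infty S+q\mu^2+2q^{-1/2}\|w\|_2^2,$$
and the lemma follows.
\end{proof}

\subsection{Additive energies}
For the rest of this section $q=p$ is prime. We use the following theorem of Lewko \cite[Theorem 1]{Le26b}; see also \cite{MX}.

\begin{theorem}\label{ST}
Any $m$ points and $n$ distinct lines in $\F_p^2$ have at most $3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{theorem}

Applied inside Lemma \ref{identity}, it shows that a large energy $\Lambda_2$ forces a much larger $\Lambda_3$ than H\"older's inequality would.

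\begin{lemma}\label{energy}
For $A\subset\F_p^2$ we have $\Lambda_2(A)\lessapprox|A|^{5/4}\Lambda_3(A)^{1/4}+(|A|\Lambda_3(A)/p)^{1/2}$.
\end{lemma}

\begin{proof}
Let $r(\zeta)$ count the pairs in $A$ with $\tilde\xi-\tilde\eta=\zeta$, so that $\Lambda_2=\sum r^2$. The term $r(0)^2=|A|^2$ is acceptable since $\Lambda_3\ge|A|^3$. It suffices to bound $J=\Delta^2|S|$ for each dyadic set $S=\{\zeta\ne0:\Delta\le r(\zeta)<2\Delta\}$.

Take $f=1_A$ and $h=1_S$. Then $\langle H_hf,f\rangle\ge\Delta|S|$, so $J|S|\le|A|\,\|H_hf\|_2^2$. Each $\alpha_\zeta$ is the indicator of a set $B_\zeta$ with $|B_\zeta|\le\Delta^{-1}\sum_{\xi\in A}r(\zeta-\tilde\xi)$. Thus
$$\sum_\zeta|B_\zeta|=|A||S|,\qquad\sum_\zeta|B_\zeta|^2\le\Lambda_3/\Delta^2.$$
For $c\ne0$, distinct $b\ne0$ give distinct lines $\{a:a\cdot b=c\}$. By Lemma \ref{identity}, Theorem \ref{ST} and H\"older's inequality,
$$\|H_hf\|_2^2\lesssim\sum_\zeta\Big(|B_\zeta|^{4/3}+\frac{|B_\zeta|^2}p\Big)\le(|A||S|)^{2/3}\Big(\frac{\Lambda_3}{\Delta^2}\Big)^{1/3}+\frac{\Lambda_3}{p\Delta^2}.$$
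Hence $J^{4/3}\lesssim|A|^{5/3}\Lambda_3^{1/3}$ or $J^2\lesssim|A|\Lambda_3/p$.
\end{proof}

Sets of large energy have efficient majorants made of quadratic phases.

\begin{lemma}\label{regular}
Let $j\in\{3,5\}$, $1\le M\le2p^2$ and $|A|\le M$. There is a partition $A=\bigcup_XA_X$, indexed by the integer powers of two in $[p^{-C},p^C]$ with $C$ absolute, such that $\nu=A_X^\sharp/M$ and $c=X^{-1}\bar\nu|\nu|^{2j-2}$ satisfy
$$\|\nu\|_{2j}^{2j}\le4jX,\qquad\sum_\gamma c(\gamma)\chi(\gamma\cdot\tilde x)\ge1_{A_X}(x)\quad\text{for all }x\in V.$$
\end{lemma}

\begin{proof}
Let $d_B(x)$ count the solutions of $\tilde x+\tilde x_2+\dots+\tilde x_j=\tilde y_1+\dots+\tilde y_j$ with all $x_i,y_i\in B$. Put $D_X=XM^{2j-1}p^{-3}$. Start from the least power of two $X>p^3$ and halve $X$ repeatedly. At each step let $A_X$ be the largest set $B$ of unassigned points with $d_B\ge D_X$ on $B$; this property is closed under unions. The first set is empty, and all points are assigned once $D_X\le1$.

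The sum in the statement equals $d_{A_X}(x)/D_X$, which proves the second assertion. By the choice of $A_{2X}$, every nonempty $B\subset A_X$ has a point with $d_B<2D_X$. Deleting such points one at a time gives $\Lambda_j(A_X)\le4jD_XM$, which is the first assertion.
\end{proof}

\subsection{Correlation of $|Ef|^2$ with quadratic phases}
Given $f$ with $\|f\|_2=1$, put
$$\rho_t=|U_tf|^2,\qquad\Phi_t=\rho_t^\sharp,\qquad K_t=p^2\|\rho_t\|_2^2,\qquad Y_t=\max_s\sum_v|\Phi_t(v,s)|^6,$$
$$n(\tau)=p^{-1}\,\#\{(t,s)\in\F_p\times\F_p^*:\ \max_v|\Phi_t(v,s)|\ge\tau\}.$$
Note that $|\Phi_t|\le1$.

\begin{lemma}\label{Kt}
We have $\Av_t\min(K_t,p)\lesssim p^{1/2}$ and $\Av_tK_t^{1/2}\lesssim p^{1/4}$.
\end{lemma}

\begin{proof}
Let $K_t'=\min(K_t,(pK_t)^{1/2})$ and $w(\cdot,t)=(K_t'/K_t)\rho_t$. Then $\|w\|_\infty\le p^{-1/2}$ and $\|w\|_2^2\le\sum w|Ef|^2=p^{-1}\Av_tK_t'$. Lemma \ref{weighted} gives $\Av_tK_t'\lesssim p^{1/2}$. Finally, $\min(K_t,p)\le K_t'$ and $K_t^{1/2}\le(K_t')^{1/2}+p^{-1/2}K_t'$.
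\end{proof}

To bound $Y_t$ we use a weighted form of the Kakeya-type theorem of Ellenberg and Hablicsek \cite{EH}. The proof follows their adaptation of the flat point argument of Guth and Katz \cite{GK}. Kakeya estimates were applied to the extension problem in a different way in \cite{Le19}.

\begin{lemma}\label{lines}
Let $0\le\phi\le1$ be a weight on the lines of $\F_p^3$. Suppose that the total weight is at most $p^2$, and that the lines in any plane have weight at most $p$. Then $\sum_l\phi(l)|l\cap S|\lesssim p^2|S|^{1/3}$ for every $S\subset\F_p^3$.
\end{lemma}

\begin{proof}
The bound is trivial if $|S|\gtrsim p^3$. Otherwise $S$ lies in the zero set of a nonzero polynomial whose degree is $\lesssim|S|^{1/3}$ and less than $p$. Factor it over $\overline\F_p$. It suffices to show that the $\F_p$-points of an irreducible surface $F=0$ of degree $D<p$ have $\lesssim p^2D$ weighted incidences. Lines not contained in the surface contribute at most $p^2D$. If $D=1$, the remaining lines contribute at most $p^2$. So let $D\ge2$.

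Consider the polynomials $\nabla^2F(\nabla F\times e_i,\nabla F\times e_j)$, where $e_1,e_2,e_3$ is the standard basis. They have degree at most $3D$. Their common zeros on the surface are the singular points and the points where the Hessian form vanishes on the tangent plane. These include every point lying on three lines of the surface.

We claim that one of them, say $R$, is not divisible by $F$. Otherwise the Hessian form vanishes on every tangent plane. Take affine coordinates at a smooth point in which the surface is the graph of a formal power series $z=g(x,y)$ without constant or linear terms. By implicit differentiation, all second derivatives of $g$ vanish. By Euler's identity, $g$ has no terms of degree less than $p$. Then $F(x,y,0)$ vanishes to order at least $p>D$, so $z$ divides $F$. This contradiction proves the claim.

The surface has at most $Dp^2$ points over $\F_p$, so the points on at most two of its lines contribute at most $2Dp^2$. All other points satisfy $R=0$. At these points, lines not contained in $R=0$ contribute at most $3Dp^2$. By B\'ezout's theorem at most $3D^2$ lines lie in $F=R=0$, and they contribute at most $3D^2p\le3Dp^2$.
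\end{proof}

For $a,b\in V$ define the Weyl operator $W(a,b)f(\xi)=\chi(b\cdot\xi)f(\xi-a)$. We write $\doteq$ for equality up to a constant factor of modulus one. A change of variables gives
\begin{equation}\label{weyl}
U_tW(a,b)f(x)\doteq\chi(a\cdot x)\,U_tf(x+b+2ta).
\end{equation}

\begin{lemma}\label{Yt}
We have $\Av_tY_t^{1/2}\lesssim\log p$.
\end{lemma}

\begin{proof}
Give the line $\{(b+2ta,t):t\in\F_p\}$ the weight $|\langle W(a,b)f,f\rangle|^2\le1$, and give horizontal lines weight zero. The total weight is $p^2$ by Plancherel's theorem. The lines in a nonhorizontal plane correspond to a coset $(a_0,b_0)+L\times L$, where $L\subset V$ is a line through $0$. Put $f'=W(a_0,b_0)^*f$. Since $V=L\oplus L^\perp$, their weight is
$$\sum_{a,b\in L}|\langle W(a,b)f,f'\rangle|^2=p\sum_{a,y\in L}\Big|\sum_{\xi\in y+L^\perp}f(\xi-a)\overline{f'(\xi)}\Big|^2\le p,$$
by the Cauchy--Schwarz inequality. So Lemma \ref{lines} applies.

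By \eqref{weyl}, the weight of the lines through $(y,t)$ is $D(y,t)=p^2\sum_x\rho_t(x+y)\rho_t(x)$. Lemma \ref{lines} shows that the $j$-th largest value of $D$ is $\lesssim p^2j^{-2/3}$. Hence $\sum D^{3/2}\lesssim p^3\log p$. For each $s$ and $t$, expanding the square gives $|\Phi_t(v,s)|^2=p^{-2}\sum_yD'(y)\chi(v\cdot y)$ with $|D'(y)|\le D(y,t)$. The Hausdorff--Young inequality yields $Y_t^{1/2}\le p^{-2}\sum_yD(y,t)^{3/2}$, and we average over $t$.
\end{proof}

Consequently, a large norm of $\Phi_t$ must come from many different values of $s$.

\begin{lemma}\label{many}
We have $\displaystyle\Av_t\|\Phi_t\|_{10}\lessapprox1+\max_{p^{-1/16}\le\tau\le1}\big(\tau^4n(\tau)\big)^{1/10}$.
\end{lemma}

\begin{proof}
By Lemma \ref{standard}(1), the sum of $|\Phi_t|^{10}$ over $\{|\Phi_t|<p^{-1/16}\}$ is $\lesssim p^{-1/2}K_t+p^{-3}K_t^5$. By Lemma \ref{Kt}, the tenth root of this has average $O(1)$.

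The remaining frequencies fall into $O(\log p)$ sets $\{\tau\le|\Phi_t|<2\tau\}$. Such a set involves at most $n_t+1$ values of $s$, where $\Av_tn_t=n(\tau)$. The sum of $|\Phi_t|^{10}$ over it is at most $16\tau^4(n_t+1)Y_t$. By H\"older's inequality,
$$\Av_t\big((n_t+1)Y_t\big)^{1/10}\le(n(\tau)+1)^{1/10}\big(\Av_tY_t^{1/2}\big)^{1/5},$$
and Lemma \ref{Yt} finishes the proof.
\end{proof}

An upper bound for $n(\tau)$ will come from expansion in $SL_2(\F_p)$, in the spirit of \cite{Go}.

\begin{lemma}\label{mix}
Let $\mathcal U$ be a nonempty set of nontrivial unipotent elements of $SL_2(\F_p)$, and let $\pi$ be a unitary representation without nonzero invariant vectors. Then
$$\Big\|\frac1{|\mathcal U|}\sum_{u\in\mathcal U}\pi(u)\Big\|^2\le\frac{3(p+1)}{|\mathcal U|}.$$
\end{lemma}

\begin{proof}
For a nontrivial irreducible representation, let $D$ be its dimension and $m$ the dimension of the space fixed by a subgroup of order $p$. By the character table \cite[\S5.2]{FH}, the pair $(D,m)$ is one of
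$$(p+1,2),\quad(\tfrac{p+1}2,1),\quad(p,1),\quad(p-1,0),\quad(\tfrac{p-1}2,0).$$
The sum of all $p^2-1$ nontrivial unipotents is central in the group algebra. Taking traces shows that it acts by the scalar $(p+1)(pm/D-1)$, which has modulus at most $p+1$.

We may assume that $\pi$ is irreducible. For a unit vector $x$, the invariant component of $x\otimes\bar x$ in $\pi\otimes\bar\pi$ has squared norm $1/\dim\pi$. Hence, for unit vectors $x,y$, the sum over all nontrivial unipotents satisfies
$$\sum_u|\langle\pi(u)x,y\rangle|^2\le\frac{p^2-1}{\dim\pi}+p+1\le3(p+1).$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{key}
Let $G\subset\F_p^3$ with $\lambda(G)=\beta p$, and let $f$ be a unit vector attaining $\lambda(G)$. Suppose that for every $t\in\F_p$ there are coefficients $c_t$ with
$$\sum_\gamma c_t(\gamma)\chi(\gamma\cdot\tilde x)\ge1_{G_t}(x),\qquad|c_t(0)|\le C_0,\quad\|c_t\|_1\le C_1,\quad\|c_t\|_2\le C_2.$$
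Then, whenever $\tau>0$ and $n(\tau)>0$,
$$\beta\tau^2\lesssim C_0+p^{-1/4}C_1+p^{1/4}n(\tau)^{-1/2}C_2.$$
\end{lemma}

\begin{proof}
\emph{Step 1: a group action.} Put $U_\infty=I$. For $t\in\F_p\cup\{\infty\}$ let $M_t(\gamma)=U_t^*\chi(\gamma\cdot\tilde x)U_t$, where the middle factor is a multiplication operator. Then $\Phi_t(\gamma)=\langle M_t(\gamma)f,f\rangle$, and we use this formula to define $\Phi_\infty$.

Identify $V\times V$ with $V\otimes\F_p^2$, and let $SL_2(\F_p)$ act on the second factor. Say that a unitary operator $g$ has \emph{type} $u$ if $gW(w)g^{-1}\doteq W(uw)$ for all $w$. Put $e_t=(1,-2t)$ and $e_\infty=(0,1)$. From \eqref{weyl}, and directly for $t=\infty$, we find that $M_t(v,0)\doteq W(v\otimes e_t)$ and that $M_t(v,s)$ has type
$$u_t(s):e\mapsto e-2s\det(e_t,e)\,e_t.$$
The elements $u_t(s)$ with $s\ne0$ list the nontrivial unipotents without repetition. In particular, the operators in $\mathcal N=\{M_t(\gamma):\gamma\ne0\}$ are pairwise nonproportional.

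A unitary of type $I$ acts on the Weyl operators by a character of $V\times V$, exactly as some $W(w_0)$ does. Since the Weyl operators span all matrices, it is $\doteq W(w_0)$. Moreover, $W(w_0)$ commutes with $W(V\otimes e_t)$ only if $w_0\in V\otimes e_t$. So any unitary of type $u_t(s)$ that commutes with $W(V\otimes e_t)$ is $\doteq M_t(v,s)$ for some $v$.

Let $g$ have type $u$, and write $ue_t=\mu e_{t'}$. It follows that $gM_t(v,s)g^{-1}\doteq M_{t'}(v',\mu^2s)$ for some $v'$. Thus conjugation by $g$ permutes $\mathcal N$ up to scalars, and $t\mapsto t'$ is a bijection. Give $M_t(v,s)\in\mathcal N$ the \emph{label} $u_t(s)$ if $s\ne0$, and the label $v\otimes e_t$ if $s=0$. The group $SL_2(\F_p)$ acts on labels, by conjugation in the first case, and every orbit has at least $(p^2-1)/2$ elements. Conjugation by $g$ maps the operators with label $z$ bijectively to those with label $uz$.

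\emph{Step 2: splitting $\Phi$.} Put $\delta_t=\min(1,(2K_t/p)^{1/2})$ and $\delta_\infty=1$. Let $\Psi_t=|\Phi_t|1_{|\Phi_t|>\delta_t}$. By Lemma \ref{standard}(1) and Lemma \ref{Kt},
$$\sum_t\delta_t\lesssim p^{3/4},\qquad\sum_t\|\Psi_t\|_2^2\lesssim p^{3/2}.$$
Set $c_\infty=0$. Let $c^*(z)$ and $\Psi^*(z)$ be the $\ell^2$ norms of $c_t(\gamma)$ and $\Psi_t(\gamma)$ over the pairs $(t,\gamma)$ with label $z$. Then
$$\|c^*\|_1\le pC_1,\qquad\|c^*\|_2\le p^{1/2}C_2,\qquad\|\Psi^*\|_2\lesssim p^{3/4}.$$

\emph{Step 3: averaging.} For each of the $p\,n(\tau)$ pairs counted in $n(\tau)$, choose $g=M_t(v,s)$ with $|\langle gf,f\rangle|\ge\tau$. The types $u$ of these operators are distinct nontrivial unipotents. The operator $E^*1_GE$ is positive, and $f$ is an eigenvector with eigenvalue $\beta p$. Hence, for each such $g$,
\begin{align*}
\beta p\tau^2\le\sum_G|E(g^{-1}f)|^2&\le\sum_{t,\gamma}c_t(\gamma)\langle gM_t(\gamma)g^{-1}f,f\rangle\\
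&\le pC_0+C_1\sum_t\delta_t+\sum_zc^*(z)\Psi^*(uz).
\end{align*}
Average over $g$, and split $\Psi^*$ into its orbit averages and the remainder. The orbit averages are $\lesssim p^{-1}\|\Psi^*\|_2$, so they contribute $\lesssim p^{3/4}C_1$. By Lemma \ref{mix}, the remainder contributes $\lesssim n(\tau)^{-1/2}\|c^*\|_2\|\Psi^*\|_2\lesssim p^{5/4}n(\tau)^{-1/2}C_2$. Divide by $p$.
\end{proof}

\section{Proof of main theorems}\label{sec4}

The bound \eqref{basic} becomes trivial when $|G|=q^{5/2}$, that is, when the slices $G_t$ have about $q^{3/2}$ points. This threshold corresponds to the exponent $2+4/d$. To pass it, we cannot rely on an energy bound for arbitrary slices. Indeed, let $A=\{x\in\F_p^2:Q(x)\in I\}$ with $I$ an interval of length $p^{1/2}$. Then the sums $\tilde x+\tilde y$ take $O(p^{5/2})$ values, so $\Lambda_2(A)\gtrsim p^{7/2}$ and Lemma \ref{standard}(2) gives nothing.

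Instead we show that $Ef$ cannot concentrate on such sets for many $t$ at once. By Lemma \ref{energy}, a slice of large energy correlates with many quadratic phases. By Lemma \ref{many}, the extremal function $f$ then has many approximate symmetries of unipotent type. Lemma \ref{key} limits their number. The outcome is the following estimate.

\begin{theorem}\label{core}
If $p\equiv3\pmod4$ and $G\subset\F_p^3$, then $\lambda(G)\lessapprox p\,(|G|/p^{71/28})^{7/22}$.
\end{theorem}

\begin{proof}
Write $|G|=pN\ge1$ and $\beta_0=(N/p^{43/28})^{7/22}$. It suffices to prove, for all $G$ and all unit vectors $f$, that
\begin{equation}\label{goal}
\Big(\sum_G|Ef|\Big)^2\lessapprox|G|\,p\beta_0.
\end{equation}
Indeed, the $j$-th largest value of $|Ef|^2$ is then $\lessapprox pj^{-1}(j/p^{71/28})^{7/22}$, and we sum over $j\le|G|$. Note that the left side of \eqref{goal} is at most $|G|\lambda(G)$, that $p\beta_0\ge1$, and that $N\le p^{3/2}\beta_0^2$ exactly when $N\le p^{23/16}$.

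\medskip\noindent\textbf{(Case I)} If $N\ge p^{43/28}$, then \eqref{goal} follows from $\lambda(G)\le p$.

\medskip\noindent\textbf{(Case II)} If $N\le p^{23/16}$, then \eqref{basic} gives $\lambda(G)\lesssim1+p(N/p^{3/2})^{1/2}\lesssim p\beta_0$.

\medskip\noindent\textbf{(Case III)} In the remaining range we have
\begin{equation}\label{range}
\beta_0\le1,\qquad N\ge p^{3/2}\beta_0^2.
\end{equation}
Fix $\varepsilon>0$ and assume that $p$ is large in terms of $\varepsilon$. Put
$$X_0=p^{1/4+\varepsilon}\beta_0^{-6},\qquad M_t=N+|G_t|,\qquad\nu_B=B^\sharp/M_t\quad(B\subset G_t).$$
In this notation Lemma \ref{energy} gives
\begin{equation}\label{four}
\frac{p^3\Lambda_2(B)}{M_t^4}=\|\nu_B\|_4^4\lessapprox p^{9/4}M_t^{-5/4}\|\nu_B\|_6^{3/2}+pM_t^{-1/2}\|\nu_B\|_6^3.
\end{equation}

Apply Lemma \ref{regular} with $M=M_t$ and $j=5$ to split $G_t$ into sets $A_{t,Z}$. Apply it again with $j=3$ to split each $A_{t,Z}$ into pieces $B_{t,Z,X}$. Since $\Lambda_5$ is monotone, each piece $B=B_{t,Z,X}$ satisfies
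\begin{equation}\label{moments}
\|\nu_B\|_6^6\lesssim X,\qquad\|\nu_B\|_{10}^{10}\lesssim Z.
\end{equation}
Call $B$ \emph{light} if $\|\nu_B\|_6^6\le X_0$ and \emph{heavy} otherwise. Group the pieces according to $Z$, $X$ and this alternative. This splits $G$ into $O(\log^2p)$ sets $G'$, each with at most one piece in every slice. We estimate $\sum_{G'}|Ef|$ for each of them.

\smallskip\emph{Light pieces.} We use Lemma \ref{standard}(2), \eqref{four}, and Jensen's inequality with $\Av_tM_t=2N$. They give
\begin{align*}
\Big(\sum_{G'}|Ef|\Big)^2&\lessapprox|G|+|G|^{3/4}p^{3/4}\,\Av_t\big(M_t^{11/16}p^{-3/16}X_0^{1/16}+M_t^{7/8}p^{-1/2}X_0^{1/8}\big)\\
&\lesssim|G|\big(1+p(N^7X_0/p^{11})^{1/16}+p(N^5X_0/p^8)^{1/8}\big).
\end{align*}
By definition, $N^7X_0/p^{11}=p^\varepsilon\beta_0^{16}$. By \eqref{range}, it follows that $N^5X_0/p^8\le p^\varepsilon\beta_0^{12}$. So the right side is $\lesssim p^\varepsilon|G|\,p\beta_0$.

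\smallskip\emph{Heavy pieces.} We claim that $\lambda(G')\le p\beta_0$. Suppose instead that $\lambda(G')=\beta p$ with $\beta>\beta_0$. Define $\Phi_t$ and $n(\tau)$ using a unit vector that attains $\lambda(G')$.

Let $B$ be a piece of $G'$. Then $X\gtrsim X_0$ by \eqref{moments}. From \eqref{four}, \eqref{range} and $\|\nu_B\|_6^6\ge p^{1/4}\beta_0^{-6}$ we get
\begin{equation}\label{ratio}
\|\nu_B\|_4^4\lessapprox p^{3/16}\beta_0^2\,\|\nu_B\|_6^6.
\end{equation}
Lemma \ref{standard}(1) applies to $1_B/M_t$ with $K=p^{1/2}\beta_0^{-2}$. By \eqref{ratio}, the frequencies with $|\nu_B|^2\le2K/p$ carry a fraction $\lessapprox p^{-5/16}$ of $\|\nu_B\|_6^6$. On the other frequencies, the Cauchy--Schwarz inequality gives $\|\nu_B\|_6^{12}\lesssim K\|\nu_B\|_{10}^{10}$. Hence $X_0^2\lesssim KZ$, and so
\begin{equation}\label{Zbig}
\beta^{10}Z\gtrsim p^{2\varepsilon}.
\end{equation}

The coefficients of the majorant of $A_{t,Z}$ in Lemma \ref{regular} have $\ell^{10/9}$ norm $\lesssim Z^{-1/10}$. Pairing this majorant with $\rho_t$ gives $\beta\lesssim Z^{-1/10}\Av_t\|\Phi_t\|_{10}$. By Lemma \ref{many} and \eqref{Zbig}, there is $\tau\ge p^{-1/16}$ with
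\begin{equation}\label{lower}
\beta^{10}Z\lessapprox\tau^4n(\tau).
\end{equation}

Now apply Lemma \ref{key} to $G'$ with the majorants of the pieces $B$, so that $|c_t|=X^{-1}|\nu_B|^5$. On empty slices take $c_t=0$. We have $\|\nu_B\|_5^5\le\|\nu_B\|_4^2\|\nu_B\|_6^3$, so \eqref{moments} and \eqref{ratio} allow us to take
$$C_0\lesssim p^{-1/4}\beta_0,\qquad C_1\lessapprox p^{3/32}\beta_0,\qquad C_2\lesssim Z^{1/2}/X.$$
Thus $C_0+p^{-1/4}C_1\lessapprox p^{-5/32}\beta_0$, whereas $\beta\tau^2\ge p^{-1/8}\beta_0$. The last term in Lemma \ref{key} must therefore dominate, which means that
$$\beta^2\tau^4n(\tau)\lesssim p^{1/2}Z/X^2.$$
Together with \eqref{lower} this gives $\beta^{12}X^2\lessapprox p^{1/2}$. But $\beta^{12}X^2\gtrsim\beta_0^{12}X_0^2=p^{1/2+2\varepsilon}$. This contradiction proves the claim.

\smallskip
Summing over the sets $G'$ gives \eqref{goal}, since $\varepsilon$ was arbitrary.
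\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The argument covers every even $d\ge4$. If $\dim V_0=1$, then $\tilde\xi+\tilde\eta$ determines $\{\xi,\eta\}$, so $\|Ef\|_4^4\le2\|f\|_2^4$. Hence $\lambda_{V_0}(G)\le(2|G|)^{1/2}$. By Lemma \ref{transfer} and \eqref{witt}, every $G\subset\F_q^d$ satisfies $\lambda(G)^2\lesssim\lambda(G)+q^{-(d-2)/2}|G|$. That is,
$$\lambda(G)\lesssim1+q\big(|G|/q^{(d+2)/2}\big)^{1/2}.$$
Lemma \ref{sum} with $\kappa=(d+2)/2>2$ gives the exponent $2+4/d$.\qed

\subsection{Proof of Theorem \ref{main2}}
Let $q=p$, $k=(d-3)/2\ge2$, $G\subset\F_p^d$ and $m=p^{-k}|G|$. If $m\ge p$, then $\lambda(G)\le m$, so Lemma \ref{transfer} and Theorem \ref{core} give
$$\lambda(G)\lessapprox p\,(m/p^{71/28})^{7/22}=p^{17/88}m^{7/22}.$$
If $m<p$, then Lemma \ref{transfer} and \eqref{basic} give $\lambda(G)\lesssim1+p^{-1/4}m^{1/2}\lesssim1+m^{7/22}$. In both cases
$$\lambda(G)\lesssim1+p\,(|G|/p^\kappa)^{7/22}$$
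for each fixed $\kappa$ with $\frac{22}7<\kappa<k+\frac{71}{28}$. Lemma \ref{sum} now yields every
$$r>2+\frac2{k+\frac{43}{28}}=2+\frac{56}{14d+1}.$$
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{main3}}
The first assertion follows from \eqref{basic} and Lemma \ref{sum} with $\kappa=5/2$ and $\theta=1/2$.

Let $q=p$. If $|G|\le p^{39/16}$, then \eqref{basic} gives $\lambda(G)\lesssim|G|^{31/78}$. If $|G|\ge p^{39/16}$, then Theorem \ref{core} gives $\lambda(G)\lesssim|G|^{31/78+\varepsilon}$ for each $\varepsilon>0$. So for $\|f\|_2=1$ the $j$-th largest value of $|Ef|^2$ is $\lesssim j^{-47/78+\varepsilon}$. Hence $\|Ef\|_r\lesssim1$ for $r>156/47$.\qed

\subsection{Proof of Theorem \ref{main4}}
Let $d\ge7$, $k=(d-3)/2$ and $\kappa_0=(5+c)/2$. The hypothesis and H\"older's inequality give $\lambda(G)\lesssim|G|^{1/\kappa_0}$ in $\F_q^3$. By Lemma \ref{transfer}, $\lambda(G)\lesssim1+q(|G|/q^{k+\kappa_0})^{1/\kappa_0}$ in $\F_q^d$. Apply Lemma \ref{sum} with $\kappa=k+\kappa_0=(d+2+c)/2$.\qed

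\begin{table}[ht]
\caption{Ranges of $r$ for which $R_d^*(2\to r)\lesssim1$. In odd dimensions, $q\equiv3\pmod4$.}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension and field & Previous best & This paper & Conjectured\\ \hline
$d=3$, general $q$ & $r>\frac{32}9$, see \cite{Le26a} & $r\ge\frac{10}3$ & $r\ge3$\\ \hline
$d=3$, prime $q$ & $r>\frac{10}3$ \cite{Le26b} & $r>\frac{156}{47}$ & $r\ge3$\\ \hline
$d=4$, general $q$ & $r\ge\frac{28}9$ \cite{IKL} & $r\ge3$ (sharp) & $r\ge3$\\ \hline
$d=4\ell+3\ge7$, prime $q$ & $r\ge\frac{2d+4}d$ \cite{KPV} & $r>\frac{28d+58}{14d+1}$ & $r\ge\frac{2d+6}{d+1}$\\ \hline
\end{tabular}
\end{table}

\end{document}
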